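\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\SU}{\mathbb{S}(\vec{\mathcal{U}})}
\newcommand{\irr}{\mathfrak{irr}}
\newcommand{\rQ}{\mathfrak{r}_{\mathbb{Q}}}
\newcommand{\uQ}{\mathfrak{u}_{\mathbb{Q}}}
\newcommand{\rnwd}{\mathfrak{r}_{\mathsf{nwd}}}
\newcommand{\rsc}{\mathfrak{r}_{\mathsf{scattered}}}

\begin{document}

\title{A short proof of $Con(\mathfrak{r}_{\mathsf{nwd}}<\mathfrak{irr})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cancino-Manr\'iquez that $\rsc=\rQ=\omega_1$ is consistent with $\irr=\mathfrak{i}=2^\omega=\omega_2$. We force with closed subsets of the Cantor space, and one fusion lemma yields all the preservation properties of the iterands. The same model satisfies $\rQ<\uQ$.
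\end{abstract}

\maketitle

\section{Introduction}

A space without isolated points is irresolvable if it cannot be divided into two dense sets. No countable $T_1$ space of countable $\pi$-weight has this property. Scheepers \cite{Sch} therefore considered the least $\pi$-weight $\irr$ of a countable irresolvable $T_3$ space, a cardinal which lies between $\mathfrak{r}$ and $\mathfrak{i}$. Cancino-Manr\'iquez, Hru\v{s}\'ak and Meza-Alc\'antara \cite{CHM} improved the lower bound to $\rsc$, the reaping number of $\mathcal{P}(\Q)$ modulo the scattered sets. Earlier, Balcar, Hern\'andez-Hern\'andez and Hru\v{s}\'ak \cite{BHH} had shown that the reaping number $\rQ$ of the dense subsets of $\Q$ is a lower bound for $\mathfrak{i}$. Each paper asked whether its bound can be strict, and Cancino-Manr\'iquez \cite{Can} settled both problems. We give a simpler proof of his two theorems.

\begin{thm}[\cite{Can}]\label{main}
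If $\mathsf{ZFC}$ is consistent, then so is $\mathsf{ZFC}$ together with
\[
\rsc=\rnwd=\rQ=\omega_1<\omega_2=\irr=\mathfrak{i}=2^\omega .
\]
\end{thm}

\begin{thm}[\cite{Can}]\label{second}
If $\mathsf{ZFC}$ is consistent, then so is $\mathsf{ZFC}+\rQ<\uQ$.
\end{thm}

We keep the plan of \cite{Can}, which draws on Goldstern and Shelah \cite{GS} and on Shelah \cite{She92}. One prepares $\omega_2$ selective maximal filters of dense sets, and iterates forcings which spoil at most $\omega_1$ of them at a time. As in \cite{Can}, limit stages are handled by a general preservation theorem from \cite{She92}. The rest of the proof changes in three ways.

First, we do not work with the nowhere dense ideal of a space. A $\pi$-base of a countable space is covered by countably many ultrafilters, one for each point, and we split these ultrafilters. So strongly irresolvable spaces and saturated ideals are not needed. The spoiled filters can now be counted directly from $\mathsf{CH}$, and the almost disjoint refinement property of \cite[Lemma 2]{Can} is not needed either.

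Second, we use a simpler forcing. It retains from Shelah's forcing \cite{She92} the idea of $\I$-partitions; see also \cite{Guz}, and \cite{CFG} for a version with uniformly branching trees ordered by inclusion. Our conditions are just the closed sets on which the blocks of some $\I$-partition can be given arbitrary constant values. Nothing is asked about the other coordinates, so compactness alone shows that a fusion is a condition.

Third, there are no games. In \cite{Can}, properness rests on one game, and the preservation of filters rests on two more, together with a lemma of Eisworth on near coherence. We build one ternary tree of conditions and obtain every condition we need from a subtree. This tree takes the place of the simultaneous runs of a game used in \cite{CFG,Can}.

\section{Notation and quoted results.}

We identify $\Q$ with $\omega$ and fix a countable base $\mathcal{B}$ of non-empty open sets for the rational topology. Unless another space is mentioned, density refers to this topology. Filters are proper and contain the cofinite sets, except that the image $g(\U)=\{A:g^{-1}[A]\in\U\}$ of an ultrafilter under $g\in\omega^\omega$ may be principal. A set $X$ \emph{splits} $Y$ if $Y\cap X$ and $Y\setminus X$ are infinite. A family of subsets of $\omega$ is \emph{centered} if its finite subfamilies have infinite intersection, and \emph{$\sigma$-centered} if it is a countable union of centered families.

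\begin{dfn}\quad
\begin{enumerate}
\item $\rQ$ is the least size of a family $\mathcal{R}$ of dense sets such that for each dense $X$ there is $R\in\mathcal{R}$ for which $R\cap X$ or $R\setminus X$ is not dense.
\item Let $\mathsf{J}$ be the ideal $\mathsf{nwd}$ of nowhere dense sets or the ideal $\mathsf{scattered}$ of scattered sets. Then $\mathfrak{r}_{\mathsf{J}}$ is the least size of a family $\mathcal{R}\subseteq\mathcal{P}(\Q)\setminus\mathsf{J}$ such that for each $X\subseteq\Q$ there is $R\in\mathcal{R}$ for which $R\cap X$ or $R\setminus X$ is in $\mathsf{J}$.
\end{enumerate}
\end{dfn}

\begin{prp}[See \cite{BHH,CHM,Sch}]\label{zfc}
The cardinals $\rQ$, $\rnwd$ and $\rsc$ are uncountable, and $\irr\leq\mathfrak{i}\leq 2^\omega$.
\end{prp}

\begin{dfn}
For $f\in\omega^\omega$, a set $A\subseteq\omega$ is $f$-sparse if $f(k)<l$ whenever $k<l$ are in $A$. A filter $\F$ is selective if every countable subfamily of $\F$ has a pseudointersection in $\F$, and $\F$ has an $f$-sparse member for every $f\in\omega^\omega$.
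\end{dfn}

These two clauses are standard forms of being a $p$-filter and a $q$-filter. Selective filters are also called Ramsey filters. We quote two results on iterations, the first of which collects textbook facts.

\begin{thm}[Shelah, see \cite{She98,Abr}]\label{iteration}
Assume $\mathsf{GCH}$. Let $\langle\mathbb{P}_\alpha:\alpha\leq\omega_2\rangle$ be a countable support iteration whose iterands are forced to be proper, $\omega^\omega$-bounding and of size at most $2^\omega$. Then every $\mathbb{P}_\alpha$ is proper, $\omega^\omega$-bounding and $\omega_2$-c.c. For $\alpha<\omega_2$, $\mathbb{P}_\alpha$ forces $\mathsf{CH}$ and $2^{\omega_1}=\omega_2$. Every set of at most $\omega_1$ reals in the final extension appears at a stage $\alpha<\omega_2$.
\end{thm}

\begin{thm}[Shelah {\cite[Lemma 3.2]{She92}}, see also {\cite[Section 2]{Swi}}]\label{limit}
Assume $\mathsf{CH}$. Let $\F$ be a selective filter and $\mathcal{H}\subseteq\mathcal{P}(\omega)\setminus\F$. Let $\langle\mathbb{P}_\alpha:\alpha\leq\delta\rangle$ be a countable support iteration of proper $\omega^\omega$-bounding forcings, where $\delta$ is a limit ordinal. Suppose that for each $\alpha<\delta$, $\mathbb{P}_\alpha$ forces that every subset of $\omega$ almost contains a member of $\F$ or is almost contained in a member of $\mathcal{H}$. Then $\mathbb{P}_\delta$ forces the same.
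\end{thm}

\section{Selective filters of dense sets.}

\begin{dfn}[See \cite{Can}]
A rational filter is a filter $\F$ of dense sets which is maximal among such filters. That is, $X\in\F$ whenever $X\cap A$ is dense for all $A\in\F$.
\end{dfn}

The two lemmas of this section use standard arguments.

\begin{lemma}\label{selective}
Let $\F$ be a selective filter.
\begin{enumerate}
\item Given $Y_k\in\F$ for $k\in\omega$, there is $K\in\F$ such that $l\in Y_k$ whenever $k<l$ are in $K$.
\item $\F$ generates a selective filter in any proper $\omega^\omega$-bounding extension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $B\in\F$ and $f\in\omega^\omega$ with $B\setminus f(k)\subseteq Y_k$ for all $k$, and let $K\in\F$ be an $f$-sparse subset of $B$.

(2) Each new countable subset of $\F$ is covered by an old one, and each new function is bounded by an old one.
\end{proof}

\begin{lemma}[$\mathsf{CH}$]\label{family}
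There are selective rational filters $\F_\xi$, $\xi<\omega_2$, such that for $\xi\neq\eta$ some member of $\F_\xi$ is disjoint from some member of $\F_\eta$.
\end{lemma}

\begin{proof}
By choosing points successively from the members of $\mathcal{B}$, we see that a countable $\subseteq^*$-chain of dense sets has a dense pseudointersection, and that a dense set has two disjoint dense $f$-sparse subsets for any given $f$.

List $\mathcal{P}(\omega)\times\omega^\omega$ as $\{(X_\alpha,f_\alpha):\alpha<\omega_1\}$. We define dense sets $A_s$ for $s\in2^{<\omega_1}$, starting with $A_\emptyset=\omega$ and taking dense pseudointersections at limit levels. For $s\in2^\alpha$, let $A_{s^\frown0}$ and $A_{s^\frown1}$ be disjoint dense $f_\alpha$-sparse subsets of $A_s$, chosen inside $X_\alpha$ if $A_s\cap X_\alpha$ is dense. For each $b\in2^{\omega_1}$, the sets which almost contain some $A_{b\upharpoonright\alpha}$ form a selective rational filter. Any $\omega_2$ distinct branches give the required family.
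\end{proof}

\section{Splitting ultrafilters and preserving rational filters.}

Throughout this section $\vec{\U}=\langle\U_l:l\in\omega\rangle$ is a sequence of non-principal ultrafilters on $\omega$, and $\I$ is the ideal of sets which belong to no $\U_l$.

\begin{dfn}
An $\I$-partition is a family $E\subseteq\I$ of pairwise disjoint sets, called blocks, such that $\omega\setminus\bigcup E\in\I$. An empty block is allowed. For $\I$-partitions $E$ and $E'$, we write $E'\leq E$ if every block of $E'$ is a union of blocks of $E$.
\end{dfn}

\begin{dfn}
A point $x\in2^\omega$ follows $z\in2^E$ if $x(k)=z(e)$ whenever $k\in e\in E$. A set $p\subseteq 2^\omega$ shatters $E$ if every $z\in2^E$ is followed by a point of $p$. The forcing $\SU$ consists of the closed subsets of $2^\omega$ which shatter some $\I$-partition, ordered by inclusion.
\end{dfn}

The forcing has size at most $2^\omega$. Removing finitely many blocks from an $\I$-partition leaves an $\I$-partition. For $C\subseteq\omega$ and $i\in2$, put
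\[
p[C,i]=\{x\in p:x(k)=i\text{ for all }k\in C\}.
\]
The following is immediate from the definitions.
\begin{itemize}
\item[$(*)$] If $p$ shatters $E$, $E'\leq E$ and $C=\bigcup E\setminus\bigcup E'$, then each of $p[C,0]$, $p[C,1]$ and $p$ shatters $E'$.
\end{itemize}
Let $\dot{x}_{gen}$ name the set of those $k$ such that $p=p[\{k\},1]$ for some $p$ in the generic filter.

\begin{lemma}\label{split}
$\SU$ forces that $\dot{x}_{gen}$ splits every $Y\in\bigcup_l\U_l$.
\end{lemma}

\begin{proof}
Let the condition $p$ shatter $E$, and let $n\in\omega$. Since $Y\setminus n\notin\I$, this set meets a block $e\in E$. By $(*)$, $p[e,1]$ and $p[e,0]$ are conditions. The first forces that $Y\setminus n$ meets $\dot{x}_{gen}$, and the second forces that it meets $\omega\setminus\dot{x}_{gen}$.
\end{proof}

\begin{lemma}\label{basic}\quad
\begin{enumerate}
\item If $q,p_1,\dots,p_m$ are conditions and $q\subseteq p_1\cup\dots\cup p_m$, then $\{p_1,\dots,p_m\}$ is predense below $q$.
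\item If a condition $p$ shatters $E$ and $D\subseteq\SU$ is dense, then there is $q\leq p$ in $D$ which shatters some $E'\leq E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r\leq q$ shatter $E$, and let $Z_j$ be the set of those $z\in2^E$ which are followed by a point of $r\cap p_j$. The sets $Z_1,\dots,Z_m$ are compact and cover $2^E$, so some $Z_j$ has non-empty interior. Then $r\cap p_j$ shatters $E$ with finitely many blocks removed, so it is a condition.

(2) The points of $p$ which are constant on each block of $E$ form a condition. Extend it to $q\in D$, and let $H$ be an $\I$-partition shattered by $q$. No block of $E$ meets two blocks of $H$, because some point of $q$ takes different values on those two. For $h\in H$, let $h'$ be the union of the blocks of $E$ which meet $h$. The sets $h'$ are pairwise disjoint and cover $\bigcup E\cap\bigcup H$, and $h'\subseteq h\cup(\omega\setminus\bigcup H)\in\I$. So they form an $\I$-partition $E'\leq E$. A point of $q$ with constant value $i$ on $h$ has value $i$ on all of $h'$, so $q$ shatters $E'$.
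\end{proof}

We now build the tree of conditions. At level $n$ there are three options: give a block $C_n$ the value $0$, give it the value $1$, or give up control of it and enter a dense set.

\begin{lemma}\label{tree}
Let $p$ be a condition and let $D_n\subseteq\SU$ be dense for $n\in\omega$. There are pairwise disjoint sets $C_n$ which form an $\I$-partition, and conditions $p_s$ for $s\in3^{<\omega}$, such that $p_\emptyset=p$ and for all $s\in3^n$,
\[
p_{s^\frown0}=p_s[C_n,0],\qquad p_{s^\frown1}=p_s[C_n,1],\qquad p_s\geq p_{s^\frown2}\in D_n .
\]
If $\vec{\U}$, $p$ and each $D_n$ belong to $N\prec H(\theta)$, with $\theta$ large, then each $p_s$ can be chosen in $N$.
\end{lemma}

\begin{proof}
Along with level $n$ we choose an $\I$-partition $E_n$ shattered by all $p_s$ with $s\in3^n$. Let $E_0$ be shattered by $p$. Given level $n$, apply Lemma \ref{basic}(2) to its $3^n$ conditions in turn, starting with $E_n$ and always using the partition obtained last; this is possible by $(*)$. We get conditions $p_{s^\frown2}\leq p_s$ in $D_n$ which all shatter the final partition. Remove from that partition the block containing $n$, if there is one, and call the result $E_{n+1}$. Put $C_n=\bigcup E_n\setminus\bigcup E_{n+1}$. By $(*)$, all the sets $p_s[C_n,0]$, $p_s[C_n,1]$ and $p_{s^\frown2}$ shatter $E_{n+1}$.

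The sets $C_n$ are pairwise disjoint members of $\I$. Their union is $\bigcup E_0$, since $n\notin\bigcup E_{n+1}$. For the last assertion, make the finitely many choices of each step inside $N$.
\end{proof}

Given such a tree, call $A\subseteq\omega$ \emph{negligible} if $\bigcup_{n\in A}C_n\in\I$.

\begin{lemma}[Fusion]\label{fusion}
Let $p$, $C_n$ and $p_s$ be as in Lemma \ref{tree}.
\begin{enumerate}
\item Let $A$ be negligible. Let $T\subseteq3^{<\omega}$ be a non-empty tree without terminal nodes such that $t^\frown0,t^\frown1\in T$ whenever $t\in T$ and $|t|\notin A$. Then there is $q\leq p$ such that $\{p_t:t\in T\cap3^n\}$ is predense below $q$ for every $n$.
\item For each $s\in3^{<\omega}$ there is $q\leq p$ such that $\{p_{t^\frown2}:s\subseteq t\in3^n\}$ is predense below $q$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the closed set
\[
q=\bigcap_{n\in\omega}\ \bigcup_{t\in T\cap3^n}p_t
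\]
and the $\I$-partition $E=\{C_n:n\notin A\}$. Given $z\in2^E$, there is a branch $y$ of $T$ with $y(n)=z(C_n)$ for all $n\notin A$. By compactness there is a point in $\bigcap_np_{y\upharpoonright n}$. It lies in $q$ and follows $z$. So $q$ is a condition, and Lemma \ref{basic}(1) applies.

(2) If $A\cap A'$ is finite, then $\bigcup_{n\in A}C_n$ and $\bigcup_{n\in A'}C_n$ meet in a member of $\I$, so no $\U_l$ contains both. Hence an uncountable almost disjoint family of infinite sets has a negligible member $A$. Finite sets are negligible, so we may assume that $A$ contains all $n<|s|$. Apply (1) to the tree of those $t$ which are comparable with $s$ and satisfy $t(n)=2$ for all $n\in A$ with $|s|\leq n<|t|$. Then every $n\in A$ with $n\geq|s|$ is as required.
\end{proof}

\begin{prp}\label{proper}
$\SU$ is proper and $\omega^\omega$-bounding.
\end{prp}

\begin{proof}
Let $N\prec H(\theta)$ be countable with $\vec{\U},p\in N$. List the dense open subsets of $\SU$ which belong to $N$, and let $D_n$ be the intersection of the first $n+1$ of them. Take conditions $p_s\in N$ from Lemma \ref{tree}, and take $q\leq p$ from Lemma \ref{fusion}(2) with $s=\emptyset$. For each dense open $D\in N$, a finite subset of $D\cap N$ is predense below $q$. So $q$ is $N$-generic. Moreover, if $\dot{f}\in N$ names an element of $\omega^\omega$, then $q$ leaves only finitely many possible values for each $\dot{f}(k)$.
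\end{proof}

The first two steps of the next proof follow the usual argument by which Sacks-like forcings preserve selective filters (see \cite{She92,Swi}). The hypothesis on $\vec{\U}$ is used only in the third.

\begin{thm}\label{step}
Let $\F$ be a selective rational filter such that $\F\not\subseteq g(\U_l)$ for all $g\in\omega^\omega$ and $l\in\omega$. Then $\F$ generates a rational filter in the extension by $\SU$.
\end{thm}

\begin{proof}
Suppose $p$ forces that $\dot{X}\subseteq\omega$ has dense intersection with every member of $\F$. It suffices to find $q\leq p$ and $B\in\F$ such that $q\Vdash B\subseteq\dot{X}$. Apply Lemma \ref{tree}, where $D_n$ is the set of conditions deciding $\dot{X}\cap n$. For $s\in3^{<\omega}$ put
\[
X_s=\{k\in\omega:p_t\Vdash k\in\dot{X}\text{ for some }t\supseteq s\}.
\]

\emph{Step 1: each $X_s$ is in $\F$.} Take $r\leq p$ from Lemma \ref{fusion}(2) for $s$. If $k\notin X_s$ and $n>k$, then every $p_{t^\frown2}$ with $s\subseteq t\in3^n$ decides whether $k\in\dot{X}$, and so forces $k\notin\dot{X}$. Thus $r\Vdash\dot{X}\subseteq X_s$. It follows that $X_s$ has dense intersection with every member of $\F$, so $X_s\in\F$.

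\emph{Step 2: there are a set $K=\{k_0<k_1<\cdots\}\in\F$ and numbers $0=m_0<m_1<\cdots$ such that for all $j$,}
\begin{equation}\label{extend}
\text{each }s\in3^{m_j}\text{ has an extension }t\in3^{m_{j+1}}\text{ with }p_t\Vdash k_j\in\dot{X}.
\end{equation}
For each $k$, choose $m(k)>k$ so large that every $s$ with $|s|\leq k$ and $k\in X_s$ has an extension $t\in3^{m(k)}$ with $p_t\Vdash k\in\dot{X}$. By Step 1, the sets
\[
Y_k=\bigcap\{X_s:s\in3^{m(k)}\}\setminus m(k)
\]
are in $\F$. Take $K$ from Lemma \ref{selective}(1), shrunk so that $K\subseteq X_\emptyset$, and put $m_{j+1}=m(k_j)$. Then $m_j\leq k_j<m_{j+1}$, and $k_j\in X_s$ for all $s\in3^{m_j}$. This gives \eqref{extend}.

\emph{Step 3: the choice of $B$ and $q$.} The sets $W_j=\bigcup\{C_n:m_j\leq n<m_{j+1}\}$ are pairwise disjoint members of $\I$. Let $g\in\omega^\omega$ take the value $k_j$ on $W_j$ for every $j$. By hypothesis, for each $l$ there is $B_l\in\F$ with $g^{-1}[B_l]\notin\U_l$. Let $B\in\F$ be a pseudointersection of the sets $B_l$ with $B\subseteq K$. For each $l$, the set $\bigcup\{W_j:k_j\in B\}$ is covered by $g^{-1}[B_l]$ and finitely many $W_j$, so it is not in $\U_l$. In other words,
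\[
A=\bigcup\{[m_j,m_{j+1}):k_j\in B\}
\]
is negligible.

Build a tree $T$ by passing from level $m_j$ to level $m_{j+1}$ as follows. If $k_j\notin B$, keep all extensions of each node. If $k_j\in B$, keep for each node one extension given by \eqref{extend}. Then $A$ and $T$ satisfy the hypotheses of Lemma \ref{fusion}(1); let $q\leq p$ be the resulting condition. For $k_j\in B$, the set $\{p_t:t\in T\cap3^{m_{j+1}}\}$ is predense below $q$, and all its members force $k_j\in\dot{X}$. Hence $q\Vdash B\subseteq\dot{X}$.
\end{proof}

\section{Resolving the spaces of small $\pi$-weight.}

\begin{thm}\label{model}
Let $V$ satisfy $\mathsf{GCH}$. There is a cardinal preserving extension of $V$ in which $2^\omega=\omega_2$ and:
\begin{enumerate}
\item[(a)] For every $\sigma$-centered family of size at most $\omega_1$, there is a set which splits all its members.
\item[(b)] For every $X\subseteq\Q$ there is a dense $A\in V$ such that $A\subseteq X$ or $A\cap X$ is not dense.
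\end{enumerate}
\end{thm}

\begin{proof}
Let $\langle\mathbb{P}_\alpha:\alpha\leq\omega_2\rangle$ be a countable support iteration which at stage $\beta$ uses $\mathbb{S}(\vec{\U}^\beta)$, for a sequence $\vec{\U}^\beta$ of non-principal ultrafilters of $V[G_\beta]$. Theorem \ref{iteration} applies by Proposition \ref{proper}. Each intermediate model has only $\omega_2$ sequences $\langle\mathcal{C}_l:l\in\omega\rangle$ of centered families. By the usual bookkeeping, we arrange that for each of them there is a later stage $\beta$ with $\mathcal{C}_l\subseteq\U^\beta_l$ for all $l$.

Every such sequence in the final model whose terms have size at most $\omega_1$ lies in an intermediate model. So Lemma \ref{split} gives (a). Theorem \ref{iteration} gives $2^\omega\leq\omega_2$. Equality follows from (a), since no set splits all members of an ultrafilter.

For (b), take in $V$ the filters $\F_\xi$ of Lemma \ref{family}. For $\beta<\omega_2$ the model $V[G_\beta]$ satisfies $\mathsf{CH}$, so it has at most $\omega_1$ ultrafilters of the form $g(\U^\beta_l)$. Each of them includes at most one $\F_\xi$. By the $\omega_2$-c.c., we can choose in $V$ ordinals $\gamma_\beta<\omega_2$ such that
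\[
\mathbb{P}_\beta\Vdash\ \F_\xi\not\subseteq g(\dot{\U}^\beta_l)\text{ for all }\xi\geq\gamma_\beta,\ g\in\omega^\omega\text{ and }l\in\omega .
\]
Given $X\subseteq\Q$ in the final model, fix $\alpha<\omega_2$ with $X\in V[G_\alpha]$, and fix $\xi<\omega_2$ above all $\gamma_\beta$ with $\beta<\alpha$.

We show by induction on $\beta\leq\alpha$ that $\mathbb{P}_\beta$ forces $\F_\xi$ to generate a rational filter. The generated filter is always selective, by Lemma \ref{selective}(2). So the step from $\beta$ to $\beta+1$ is Theorem \ref{step}, applied in $V[G_\beta]$. At limits use Theorem \ref{limit} with
\[
\mathcal{H}=\{\omega\setminus(A\cap O):A\in\F_\xi,\ O\in\mathcal{B}\}.
\]
For this $\mathcal{H}$, the statement preserved there says exactly that $\F_\xi$ generates a rational filter. The case $\beta=\alpha$ gives $A\in\F_\xi$ such that $A\subseteq X$ or $A\cap X$ is not dense.
\end{proof}

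\begin{proof}[Proof of Theorem \ref{main}]
Work in the model of Theorem \ref{model}. By (b), the $\omega_1$ dense sets of $V$ witness $\rQ\leq\omega_1$. Also by (b), every subset of $\Q$ contains or is disjoint from a set $A\cap O$, where $A\in V$ is dense and $O\in\mathcal{B}$. These $\omega_1$ sets are neither nowhere dense nor scattered, so $\rnwd,\rsc\leq\omega_1$.

Now consider a $T_1$ topology on $\omega$ without isolated points which has a $\pi$-base $\mathcal{V}$ of size at most $\omega_1$. Its non-empty open sets are infinite, so $\{W\in\mathcal{V}:l\in W\}$ is centered for each $l\in\omega$. By (a), some set splits all members of $\mathcal{V}$. This set and its complement are dense in the given topology. Hence $\irr\geq\omega_2$, and Proposition \ref{zfc} gives all the stated equalities.
\end{proof}

\section{The cardinal $\mathfrak{u}_{\mathbb{Q}}$.}

Following \cite{Can}, let $\uQ$ be the least size of a base of a rational filter. The model above already makes this cardinal large.

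\begin{proof}[Proof of Theorem \ref{second}]
In the model of Theorem \ref{model}, suppose that a rational filter $\F$ has a base $\mathcal{V}$ of size at most $\omega_1$. For each $O\in\mathcal{B}$ the family $\{A\cap O:A\in\mathcal{V}\}$ is centered. By (a), one set $X$ splits the members of all these families. Then both $X$ and $\omega\setminus X$ have dense intersection with every member of $\F$. So both are in $\F$, which is impossible. Therefore $\rQ=\omega_1<\omega_2=\uQ$.
\end{proof}

\end{document}
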